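\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1.25in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mazurconj}{Mazur's Growth Number Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EC}{\mathsf{E}}
\newcommand{\Eh}{\widehat{\EC}}
\newcommand{\Et}{\widetilde{\EC}}
\newcommand{\Ep}{\EC[p^\infty]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_p}
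\newcommand{\Qp}{\Q_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of a criterion for Mazur's conjecture]{A short proof of a criterion for Mazur's conjecture on Mordell--Weil ranks in $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gajek-Leonard, Hatley, Kundu, and Lei gave sufficient conditions for Mazur's growth number conjecture over an imaginary quadratic field, at both ordinary and supersingular primes.
We give a short proof of their theorem, under fewer hypotheses.
At an ordinary prime, we average one annihilator of the Selmer group under complex conjugation.
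At a supersingular prime, we compute one determinant at a finite layer.
Neither Heegner points nor signed Selmer groups are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\EC/\Q$ be an elliptic curve, let $p$ be an odd prime of good reduction, and let $K$ be an imaginary quadratic field.
The field $K$ has infinitely many $\Zp$-extensions, and one would like to know in which of them the rank of $\EC$ can tend to infinity.
Theorems of K.~Kato \cite{Kato} and D.~Rohrlich \cite{Roh} rule this out in the cyclotomic extension $K_\cyc$, whereas it does occur in the anti-cyclotomic extension $K_\ac$.
The following prediction is due to B.~Mazur \cite[\S~18]{Maz83} for ordinary $p$; see \cite{LS} for supersingular $p$.
We use the form adopted in \cite{GHKL}.

\begin{mazurconj}
If the Mordell--Weil rank of $\EC$ is unbounded in a $\Zp$-extension $\cK$ of $K$, then $\cK=K_\ac$ and $\EC/K$ has root number $-1$.
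\end{mazurconj}

For ordinary $p$, S.~Kleine, A.~Matar, and R.~Sujatha \cite{KMS} bounded the number of $\Zp$-extensions with unbounded rank by a $\lambda$-invariant.
R.~Gajek-Leonard, J.~Hatley, D.~Kundu, and A.~Lei \cite{GHKL} bounded it by the order of vanishing of the cyclotomic characteristic series, assuming that the two-variable dual Selmer group is a direct sum of cyclic modules.
They deduced the conjecture when this order is one, under further hypotheses.
They also treated supersingular primes when the Selmer group over $K$ is finite.
M.~F.~Lim \cite{Lim} has since removed the cyclicity assumption, and K.-S.~Tan, F.~Trihan, and K.-W.~Tsoi give a similar count in \cite[\S~4]{TTT}.
An approach through $p$-adic $L$-functions is found in \cite{KL}, and the supersingular theory is developed further in \cite{KMS26,Lim}.

The purpose of this note is to give a direct proof of the following result.

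\begin{lthm}\label{thmA}
Let $\EC/\Q$ be an elliptic curve and $K$ an imaginary quadratic field.
Let $p$ be an odd prime which is unramified in $K$ and at which $\EC$ has good reduction.
Write $\Lambda_\cyc=\Zp\llbracket Y\rrbracket$ for the Iwasawa algebra of $K_\cyc/K$.
\begin{itemize}
\item[\textup{(i)}] Suppose that $\EC$ is \emph{ordinary} at $p$, that $a_v(\EC/K)\not\equiv1\pmod p$ for all $v\mid p$, and that
\[
\ord_Y\left(\Char_{\Lambda_\cyc}\left(\Sel(\EC/K_\cyc)^\vee\right)\right)\le1.
\]
Then the rank of $\EC$ is bounded in every $\Zp$-extension of $K$ other than $K_\ac$.
\item[\textup{(ii)}] Suppose that $\EC$ is \emph{supersingular} at $p$ with $a_p(\EC/\Q)=0$, that $p$ splits in $K$, and that $\Sel(\EC/K)$ is finite.
Then the rank of $\EC$ is bounded in every $\Zp$-extension of $K$.
\end{itemize}
In particular, Mazur's Growth Number Conjecture holds in case \textup{(i)} when $\EC/K$ has root number $-1$, and it always holds in case \textup{(ii)}.
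\end{lthm}

This contains the main theorem \cite[Theorem~A]{GHKL}.
Indeed, its ordinary part assumes the hypotheses of (i) together with a Heegner hypothesis, under which the root number is $-1$.
Its supersingular part assumes the hypotheses of (ii).
The remaining assumptions made there are not needed: the cyclicity condition, the finiteness of Shafarevich--Tate groups along $K_\ac$, and the total ramification of the primes above $p$ in $K_\ac$.
Remark~\ref{rk:ac} explains what happens in the excluded tower.

\begin{remark}[Comparison with earlier proofs]
In the ordinary case, \cite{GHKL} and \cite{Lim} factor a two-variable characteristic series to show that at most one tower is exceptional.
They then identify this tower by the deep theorem that the Selmer group over $K_\ac$ is not cotorsion.
We replace both steps by a symmetry: averaging an annihilator of the Selmer group under complex conjugation removes its linear term in the anti-cyclotomic variable.
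Our final step, reading off a linear term along each tower, was carried out for $p$-adic $L$-functions in \cite[\S~3.1]{KL}.
Complex conjugation is also a familiar tool for proving \emph{lower} bounds on Selmer ranks; see \cite{MR05}.

In the supersingular case, \cite{GHKL,KMS26,Lim} use four signed Selmer groups over infinite extensions, their control theorems, and the local theory of S.~Kobayashi \cite{Kob} and B.~D.~Kim \cite{Kim}.
We keep Kobayashi's idea of sorting characters by parity, but apply it to the Mordell--Weil lattice of a finite layer.
No Iwasawa module appears.
The one local statement that we need is essentially known (see Remark~\ref{rk:credit}), and we prove it from scratch.

The arithmetic inputs to the proof of Theorem~\ref{thmA} are local class field theory, Tate's local duality, and textbook facts on elliptic curves and $\Zp$-extensions.
\end{remark}

\emph{Outlook}:
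The ordinary argument sees only the constant and linear terms of a power series, so it says nothing when the cyclotomic series has a multiple zero at $Y=0$.
The supersingular argument bounds the number of layers at which the rank increases, uniformly in the tower, but it does not locate these layers.

\section{Notation and Preliminaries}

\subsection{Elliptic curves and Selmer groups}
Throughout, $p$ is odd, unramified in $K$, and of good reduction for $\EC$.
We write $\Et$ for the reduction of $\EC$ at $p$ and $\Eh$ for its formal group over $\Zp$, with logarithm $\lambda$.
The residue field of a local field $F$ is denoted by $k_F$.
We always assume:
\begin{itemize}
\item[(\textbf{N-a})] $p\nmid\#\Et(k_{K_v})$ for every $v\mid p$.
\end{itemize}
This is the condition on $a_v$ in Theorem~\ref{thmA}(i).
It also holds in case (ii), where $\#\Et(\F_p)=p+1$.

Let $K_\infty$ be the $\Zp^2$-extension of $K$; it is unramified outside $p$.
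Let $\Sigma$ consist of $p$ and the primes of bad reduction.
For $K\subseteq L\subseteq K_\infty$, let $G_\Sigma(L)$ be the Galois group of the largest extension of $L$ unramified outside $\Sigma$, and put
\[
\Sel(\EC/L)=\ker\Big(H^1(G_\Sigma(L),\Ep)\longrightarrow\prod_{w}H^1(L_w,\EC)[p^\infty]\Big).
\]
Here $w$ runs over the places above $\Sigma$, and $L_w$ is the union of the completions of the number fields in $L$.
The Kummer map embeds $\EC(L)\otimes\Qp/\Zp$ in $\Sel(\EC/L)$.

We use two consequences of Tate's local duality \cite[Chapter~I, \S\S~2--3]{Milne} for a finite extension $F/\Q_\ell$.
\begin{itemize}
\item[(\textbf{T1})] The Kummer image of $\EC(F)/p$ in $H^1(F,\EC[p])$ is its own orthogonal complement for the cup product defined by the Weil pairing.
\item[(\textbf{T2})] If $\ell\ne p$, then $H^1(F,\EC)[p^\infty]$ is finite.
\end{itemize}

\begin{lemma}\label{lem:torsion}
Let $v\mid p$ and let $F/K_v$ be a Galois pro-$p$ extension.
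Then $\Et(k_F)[p]=0$ and $\EC(F)[p]=0$.
Moreover, for $K\subseteq L\subseteq L'\subseteq K_\infty$, restriction is an isomorphism
\begin{equation}\label{eq:res}
H^1(G_\Sigma(L),\Ep)\simeq H^1(G_\Sigma(L'),\Ep)^{\Gal(L'/L)}.
\end{equation}
\end{lemma}

\begin{proof}
As $p$ is odd and unramified, $\lambda$ identifies $\Eh(K_v)$ with the torsion-free group $p\mathcal{O}_{K_v}$ \cite[Theorem~IV.6.4]{Sil}.
With (\textbf{N-a}), this proves the first assertion for $F=K_v$.
The general case follows because a pro-$p$ group acting on a non-zero finite $p$-group has a non-zero fixed point.
In particular $\EC(K_\infty)[p]=0$, and inflation-restriction gives \eqref{eq:res}.
\end{proof}

\subsection{\texorpdfstring{$\Zp$}{Zp}-extensions}
Since $p$ is odd, $\Gal(K_\infty/K)$ is the product of its two eigenspaces under complex conjugation $c$.
These are $\Gal(K_\infty/K_\cyc)$ and $\Gal(K_\infty/K_\ac)$.
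Choose topological generators $\sigma$ and $\tau$ of them, respectively, so that
\[
c\sigma c^{-1}=\sigma^{-1},\qquad c\tau c^{-1}=\tau.
\]
With $X=\sigma-1$ and $Y=\tau-1$, the Iwasawa algebra of $K_\infty/K$ is $\Lambda=\Zp\llbracket X,Y\rrbracket$, and $\Lambda_\cyc=\Lambda/(X)$.
We let $\Lambda$ act on Pontryagin duals by $(f\xi)(x)=\xi(fx)$; the contragredient action gives the same value of $\ord_Y$.

For a $\Zp$-extension $\cK/K$, write $\cK_n$ for the layer of degree $p^n$ and $\gamma$ for a topological generator of $\Gal(\cK/K)$.

\begin{definition}
An integer $n\ge1$ is a \textbf{jump} of $\cK$ if $\rank\EC(\cK_n)>\rank\EC(\cK_{n-1})$.
\end{definition}

The rank is bounded in $\cK$ if and only if there are finitely many jumps.
If $n$ is a jump, then $\gamma^{p^{n-1}}$ acts non-trivially on $\EC(\cK_n)\otimes\Qp$.
Thus $\gamma$ has an eigenvalue on this space which is a root of the cyclotomic polynomial $\Phi_{p^n}$.

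\section{Mazur's conjecture and complex conjugation - the ordinary case}

In this section we prove Theorem~\ref{thmA}(i), whose hypotheses are now in force.
We need a control theorem only for $K_\infty/K_\cyc$.
It is well known, and the proof below is a mod $p$ version of R.~Greenberg's description of the Kummer image \cite[\S~2]{Gre}.

\begin{lemma}[Control Theorem]\label{lem:control}
Restriction identifies $\Sel(\EC/K_\cyc)$ with $\Sel(\EC/K_\infty)^{\sigma=1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, it is enough to show that $H^1(K_{\cyc,w},\EC)[p]\to H^1(K_{\infty,w},\EC)[p]$ is injective for each place $w$ above a finite place $v$ of $K$.
If $v\nmid p$, both fields are the unramified $\Zp$-extension of $K_v$.
If $v\mid p$, passing to the limit reduces us to the injectivity of $H^1(F,\EC)[p]\to H^1(F',\EC)[p]$ for finite extensions $F\subseteq F'$ of $K_v$ inside $K_{\infty,w}$.

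Reduction gives an exact sequence $0\to C\to\EC[p]\to\Et[p]\to0$ with $C$ of order $p$.
The kernel of $H^1(F,\EC[p])\to H^1(F,\Et[p])$ is the image of $H^1(F,C)$, so it is isotropic.
It contains the Kummer image, since $\Et(k_F)/p=0$ by Lemma~\ref{lem:torsion}.
By (\textbf{T1}), it equals the Kummer image.
Hence $H^1(F,\EC)[p]$ embeds in $H^1(F,\Et[p])$, compatibly with restriction.
Finally, $H^1(F,\Et[p])\to H^1(F',\Et[p])$ is injective because $\Et(k_{F'})[p]=0$.
\end{proof}

\begin{proposition}\label{prop:annihilator}
The group $\Sel(\EC/K_\infty)$ is annihilated by some $g\in\Lambda$ such that
\[
g\equiv\alpha+\beta Y\pmod{(X,Y)^2},
\]
where $\alpha,\beta\in\Zp$ are not both zero.
\end{proposition}

\begin{proof}
Put $M=\Sel(\EC/K_\infty)^\vee$.
Lemma~\ref{lem:control} gives $M/XM\simeq\Sel(\EC/K_\cyc)^\vee$, so $M$ is finitely generated by the compact form of Nakayama's lemma.
Choose a presentation $\Lambda^s\to\Lambda^r\to M\to0$.
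Set $X=0$ and localize at $(Y)$.
By hypothesis, the result presents a module of length at most one over the discrete valuation ring $\Zp\llbracket Y\rrbracket_{(Y)}$.
By the theory of elementary divisors, the original matrix therefore has an $r\times r$ minor $f$ with $Y^2\nmid f(0,Y)$.
That is,
\[
f\equiv\alpha+\beta Y+\delta X\pmod{(X,Y)^2},\qquad(\alpha,\beta)\ne(0,0).
\]
By Cramer's rule, $f$ annihilates $M$, and hence $\Sel(\EC/K_\infty)$.

Since $\EC$ is defined over $\Q$, the whole group $\Gal(K_\infty/\Q)$ acts on $\Sel(\EC/K_\infty)$.
So the Selmer group is also annihilated by
\[
cfc^{-1}=f\big((1+X)^{-1}-1,\,Y\big)\equiv\alpha+\beta Y-\delta X\pmod{(X,Y)^2}.
\]
Take $g=\frac12(f+cfc^{-1})$.
\end{proof}

\begin{corollary}\label{cor:ord}
Every $\Zp$-extension $\cK\ne K_\ac$ of $K$ has finitely many jumps.
Thus Theorem~\ref{thmA}\textup{(i)} holds.
\end{corollary}

\begin{proof}
Let $\sigma$ and $\tau$ restrict to $\gamma^a$ and $\gamma^b$ on $\cK$.
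Then $b\ne0$, because $\cK\ne K_\ac$.
With $T=\gamma-1$, the image $g_\cK\in\Zp\llbracket T\rrbracket$ of $g$ satisfies
\[
g_\cK\equiv\alpha+\beta bT\pmod{T^2},
\]
so it is non-zero.
By \eqref{eq:res}, $\EC(\cK_n)\otimes\Qp/\Zp$ embeds in $\Sel(\EC/K_\infty)$.
Hence $g_\cK$ annihilates it, and therefore annihilates $\EC(\cK_n)\otimes\Qp$.
If $n$ is a jump, it follows that $g_\cK(\zeta-1)=0$ for some root of unity $\zeta$ of order $p^n$.
By Weierstrass preparation, $g_\cK$ has only finitely many zeros in the open unit disc.
\end{proof}

\begin{remark}[The anti-cyclotomic tower]\label{rk:ac}
This remark is not used in the proof of Theorem~\ref{thmA}.
If the order of vanishing in (i) is zero, then $f$ can be chosen with $\alpha\neq0$, and the proof above covers $K_\ac$ too.

Suppose that the order is one.
The map $\Sel(\EC/K)\to\Sel(\EC/K_\cyc)^{\tau=1}$ has finite kernel and cokernel \cite{Maz72}, so $\Sel(\EC/K)$ has corank one.
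The $p$-parity theorem \cite[Theorem~1.4]{DD} says that an elliptic curve over $\Q$ with Selmer corank $r$ has root number $(-1)^r$.
Applied to $\EC$ and its twist by $K$, it shows that $\EC/K$ has root number $-1$.
Thus the conjecture holds throughout case (i), with no assumption on the sign.

The proof in \cite{GHKL} also records, by quotation, that the rank is unbounded in $K_\ac$ if all the groups $\Sha(\EC/K_{\ac,n})[p^\infty]$ are finite.
This complement remains true here.
By \cite[Theorem~7.2]{MR07}, if $\EC$ is good ordinary at $p$ and $\Sel(\EC/K)$ has odd corank, then $\Sel(\EC/K_{\ac,n})$ has corank at least $p^n$.
The finiteness assumption turns this into $\rank\EC(K_{\ac,n})\ge p^n$.
\end{remark}

\section{Mazur's conjecture and Mordell--Weil lattices - the supersingular case}

In this section we prove Theorem~\ref{thmA}(ii).
We assume that $a_p(\EC/\Q)=0$, that $p=\fp\fq$ splits in $K$, and that $\Sel(\EC/K)$ is finite.

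\subsection{A local computation}
Fix $n\ge1$.
Let $F/\Qp$ be unramified of degree $p^n$, with ring of integers $W$.
Choose roots of unity $\zeta_j$ of order $p^{j+1}$ with $\zeta_j^p=\zeta_{j-1}$, where $\zeta_j=1$ for $j<0$.
Then
\[
\Gal(F(\zeta_n)/\Qp)=\langle\varphi\rangle\times\langle\rho\rangle\times\Delta,
\]
where $\varphi$ is the Frobenius fixing $\zeta_n$, the element $\rho$ generates $\Gal(F(\zeta_n)/F(\zeta_0))$, and $\#\Delta=p-1$.
Let $L_n$ be the fixed field of $\Delta$ and put $D_n=\Gal(L_n/\Qp)=\langle\varphi\rangle\times\langle\rho\rangle$.
Its inertia subgroup is $\langle\rho\rangle$.
By local class field theory, $L_n$ is the maximal abelian extension of $\Qp$ of exponent $p^n$.
By Lemma~\ref{lem:torsion}, $\Eh(L_n)$ is torsion-free, so $\lambda$ identifies it with a lattice in $L_n$.
Define
\[
\omega_n(t)=(t-1)\prod_{\substack{1\le j\le n\\ j\equiv n\ (2)}}\Phi_{p^j}(t),
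\qquad
B_n=\big\{P\in\Eh(L_n):\omega_n(\rho)P=0\big\}.
\]

\begin{lemma}\label{lem:point}
For every $a\in W$, there is a point of $\Eh(F(\zeta_n))$ with logarithm
\[
\sum_{\substack{0\le j\le n\\ j\equiv n\ (2)}}(-p)^{(j-n)/2}\,\varphi^{n-j}(a)\,(\zeta_j-1).
\]
\end{lemma}

\begin{proof}
For $h\in ZW\llbracket Z\rrbracket$, let $\varphi$ act on the coefficients and put
\[
h^*=h^{\varphi^2}\big((1+Z)^{p^2}-1\big),\qquad\Theta(h)=\lambda(h)+p^{-1}\lambda(h^*).
\]
Since $a_p=0$, the square of the Frobenius endomorphism of $\Et$ is $[-p]$.
Hence $h^*\equiv h^{p^2}\equiv[-p](h)\pmod p$.
The sum of $h^*$ and $[p](h)$ in $\Eh$ thus lies in $pZW\llbracket Z\rrbracket$, and so does its logarithm $p\Theta(h)$.
Therefore $\Theta(h)\in ZW\llbracket Z\rrbracket$.

Adding $bZ^i$ to $h$ changes $\Theta(h)$ by $(b+p^{2i-1}\varphi^2(b))Z^i$ modulo $Z^{i+1}$, and $b\mapsto b+p^{2i-1}\varphi^2(b)$ is a bijection of $W$.
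So we can solve $\Theta(h)=aZ$ one coefficient at a time.
Apply $\varphi^{n-j}$ to the coefficients of this equation and set $Z=\zeta_j-1$.
The numbers $y_j=\lambda\big(h^{\varphi^{n-j}}(\zeta_j-1)\big)$ then satisfy
\[
y_j=\varphi^{n-j}(a)(\zeta_j-1)-p^{-1}y_{j-2},\qquad y_{-1}=y_{-2}=0.
\]
Hence $h(\zeta_n-1)$ is the required point.
\end{proof}

\begin{proposition}\label{prop:local}
We have $(B_n\otimes\Qp/\Zp)^{D_n}=\Eh(\Qp)\otimes\Qp/\Zp$.
\end{proposition}

\begin{proof}
Choose $a\in W$ with $\Tr_{F/\Qp}(a)=1$, and let $P\in\Eh(L_n)$ be the trace under $\Delta$ of the point in Lemma~\ref{lem:point}.
For $j\ge1$, the operator $\Phi_{p^j}(\rho)$ acts on $F(\zeta_j)$ as the trace to $F(\zeta_{j-1})$, so it kills $\zeta_j$.
Also, $\rho-1$ kills $F(\zeta_0)$.
Thus $P\in B_n$.

The group $B_n$ is a module over $R=\Zp[D_n]/(\omega_n(\rho))$.
Consider the element
\[
s=(1+\varphi+\dots+\varphi^{p^n-1})\prod_{\substack{1\le j\le n\\ j\equiv n\ (2)}}\Phi_{p^j}(\rho)\in\Zp[D_n],
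\]
whose augmentation is $p^{n+\lceil n/2\rceil}$.
The point $sP$ is fixed by $D_n$.
So $\lambda(sP)$ equals the average of its conjugates, which is $p^{n+\lceil n/2\rceil}$ times the average of the conjugates of $\lambda(P)$.
The average of $\varphi^{n-j}(a)$ is $p^{-n}$.
The average $u_j$ of $\Tr_\Delta(\zeta_j-1)$ is $-p$ for $j=0$, and $1-p$ for $j\ge1$.
As $F$ and $\Qp(\zeta_n)$ are linearly disjoint, we obtain
\[
(-1)^{\lceil n/2\rceil}\lambda(sP)=\sum_{\substack{0\le j\le n\\ j\equiv n\ (2)}}(-p)^{\lceil j/2\rceil}u_j\equiv
\begin{cases}
-p\pmod{p^2}&\text{if $n$ is odd},\\
-2p\pmod{p^2}&\text{if $n$ is even}.
\end{cases}
\]
Hence $sP$ generates $\Eh(\Qp)\simeq p\Zp$.
It follows that $sP\notin pB_n$: as $B_n$ is torsion-free, a point $Q\in B_n$ with $pQ=sP$ would be fixed by $D_n$.

Put $d=\deg\omega_n$, $x=\varphi-1$, and $y=\rho-1$.
Then $R/p=\F_p[x,y]/(x^{p^n},y^d)$, and $s$ reduces to $x^{p^n-1}y^{d-1}$, which lies in every non-zero ideal of this ring.
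So the map $R/p\to B_n/p$ sending $1$ to $P$ is injective.
It is bijective, because $B_n$ has rank $p^nd$ by the normal basis theorem for $L_n/\Qp$.
Therefore $(B_n/p)^{D_n}\simeq(R/p)^{D_n}=\F_ps$.

This says that the $p$-torsion of $(B_n\otimes\Qp/\Zp)^{D_n}$ has order $p$.
That group therefore coincides with its subgroup $\Eh(\Qp)\otimes\Qp/\Zp\simeq\Qp/\Zp$.
\end{proof}

\begin{remark}\label{rk:credit}
The module $B_n$ is one of Kobayashi's plus and minus groups.
Their structure was determined in \cite[\S~8]{Kob} and, over unramified base fields, in \cite{Kim,KO}; see also \cite{LimPM} for their cohomology.
The points of Lemma~\ref{lem:point} are variants of those constructed there from T.~Honda's theory \cite{Hon}.
The equation $\Theta(h)=aZ$ is of the kind used by B.~Perrin-Riou \cite{PR}, and we solve it by the usual successive approximation.
Testing injectivity on the single element $s$ spares us the proof that the plus and minus groups together generate $\Eh(L_n)$.
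\end{remark}

\subsection{Counting jumps}
Let $S\subseteq H^1(G_\Sigma(K),\Ep)$ be the group of classes whose restrictions at $\fp$ and $\fq$ lie in the Kummer image.
By (\textbf{T2}), $\Sel(\EC/K)$ has finite index in $S$.
So $S$ is finite, say of order $p^\kappa$.

\begin{corollary}\label{cor:ss}
Every $\Zp$-extension $\cK$ of $K$ has at most $4\kappa$ jumps.
Thus Theorem~\ref{thmA}\textup{(ii)} holds.
\end{corollary}

\begin{proof}
For $v\in\{\fp,\fq\}$, let $p^{e_v(k)}$ be the ramification index of $v$ in $\cK_k$.
Sort the jumps $k$ into four classes according to the parities of $e_\fp(k)$ and $e_\fq(k)$.
Let $J$ be a non-empty finite set of jumps from one class.
We must show that $\#J\le\kappa$.

Put $m=\max J$, and let $A$ be the kernel of $\prod_{k\in J}\Phi_{p^k}(\gamma)$ on the lattice $\EC(\cK_m)\otimes\Zp$.
The characteristic polynomial of $\gamma$ on $A$ is $\prod_{k\in J}\Phi_{p^k}^{r_k}$, where $r_k\ge1$ because $k$ is a jump.
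As $\Phi_{p^k}(1)=p$, the determinant of $1-\gamma$ on $A$ is $p^{\sum r_k}$.
Hence the group
\[
V=(A\otimes\Qp/\Zp)^{\gamma=1}
\]
has order $p^{\sum r_k}\ge p^{\#J}$.
Since $A$ is saturated in $\EC(\cK_m)\otimes\Zp$, the Kummer map and \eqref{eq:res} embed $V$ in $H^1(G_\Sigma(K),\Ep)$.
It remains to see that $V\subseteq S$.

Let $v\in\{\fp,\fq\}$, so that $K_v=\Qp$.
Choose $n\in\{m,m+1\}$ of the same parity as the $e_v(k)$ for $k\in J$, and embed $\cK_m$ in $L_n$ over $K\hookrightarrow K_v$.
Then $\rho$ restricts to a generator of the inertia group at $v$.
Each character occurring in $A$ is a faithful character of $\Gal(\cK_k/K)$ for some $k\in J$.
Its value at $\rho$ therefore has order $p^{e_v(k)}$, and is a root of $\omega_n$.
Thus $\omega_n(\rho)A=0$.

By Lemma~\ref{lem:torsion}, $\Eh(L_n)$ has index prime to $p$ in $\EC(L_n)$, so it is the $p$-adic completion of $\EC(L_n)$.
Localization therefore gives a $D_n$-equivariant map $A\to B_n$.
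By Proposition~\ref{prop:local}, each class in $V$ agrees over $L_n$ with the Kummer class of an element of $\Eh(\Qp)\otimes\Qp/\Zp$.
The two classes already agree over $\Qp$, since $\EC(L_n)[p]=0$ makes $H^1(\Qp,\Ep)\to H^1(L_n,\Ep)$ injective.
Hence $V\subseteq S$.
\end{proof}

\end{document}
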